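\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\def\C{\mathbb C}
\def\D{\mathscr D}
\def\H{\mathcal H}
\def\R{\mathbb R}
\def\S{\mathscr S}
\def\dom{\mathcal D}
\def\lone{\mathsf L^1}
\def\ltwo{\mathsf L^2}
\def\e{\mathop{\mathrm{e}}\nolimits}
\def\d{\mathrm{d}}
\def\re{\mathop{\mathrm{Re}}\nolimits}
\def\slim{\mathop{\hbox{\rm s-}\lim}\nolimits}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}

\begin{document}

\title{A short proof of the Eisenbud-Wigner formula\\
in abstract scattering theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Richard and Tiedra de Aldecoa
which identifies the symmetrized time delay of a two Hilbert space scattering system
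with its Eisenbud-Wigner time delay. The proof rests on one Taylor estimate, which
determines the free sojourn times up to an error $O(1/r)$. It also yields a necessary
and sufficient condition for the existence of the usual time delay.
\end{abstract}

\section{Introduction}\label{Intro}

The delay caused by a scattering process can be measured in two ways. One can compare
the times that the interacting and the free particle spend in a region of size $r$,
and let $r\to\infty$. Or one can follow Eisenbud and Wigner and differentiate the
scattering matrix with respect to the energy. The agreement of the two answers was
first established for particular classes of Hamiltonians (see \cite{AC87,GT07,Tie09}
and references therein). Richard and Tiedra de Aldecoa then proved it for any free
Hamiltonian $H_0$ admitting a suitable family $\Phi=(\Phi_1,\ldots,\Phi_d)$ of position
operators \cite[Thm.~4.3]{RT12}. Their theorem reads
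\begin{equation}\label{EW}
\lim_{r\to\infty}\tau_r(\varphi)=-\big\langle\varphi,S^*[T_f,S]\varphi\big\rangle,
\end{equation}
where $\tau_r(\varphi)$ is the symmetrized time delay associated with the localisation
operator $f(\Phi/r)$, $S$ is the scattering operator, and $T_f$ is a time operator for
$H_0$. The purpose of this note is to give a simpler proof of \eqref{EW} under the same
hypotheses.

The difficulty of \eqref{EW} lies in the free evolution. In \cite{RT12} it is handled
by quoting the integral formula \cite[Thm.~5.5]{RT10}, which extends a formula obtained
in \cite{Tie09} for $H_0=h(P)$. The method of these papers is to write $f$ as a Fourier
integral, to rescale the time, and to pass to the limit by dominated convergence. The
dominating function comes from repeated integrations by parts in an operator-valued
oscillatory integral, and these require a second order commutator calculus for
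functions of the velocity $V=i[H_0,\Phi]$. The finiteness of the sojourn times is
obtained separately from Mourre theory, and the usual (unsymmetrized) time delay needs
another long argument and another hypothesis \cite[Sec.~5]{RT12}. The later theory for
unitary operators \cite{ST19} is built on the same plan.

We use neither integrations by parts nor Mourre theory. Our starting point is the
identity
$$
\e^{itH_0}\e^{ix\cdot\Phi}\e^{-itH_0}
=\e^{ix\cdot\Phi/2}\e^{itH_0(x/2)}\e^{-itH_0(-x/2)}\e^{ix\cdot\Phi/2},
\qquad H_0(x):=\e^{-ix\cdot\Phi}H_0\e^{ix\cdot\Phi}.
$$
The centred difference $H_0(x/2)-H_0(-x/2)$ equals $x\cdot V$ up to third order. It
follows that the expectation value of $g(\Phi/\rho)$ at time $t$ is given by two
explicit terms, with an error $O(\rho^{-2})$, as long as $|t|\le\rho$ (Lemma
\ref{key}). With $\rho=r$, this covers the times $|t|\le r$. The main observation is
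that \emph{the same estimate}, used with $\rho=|t|$ and combined with positivity,
covers all the other times. The error is thus $O\big(\max(r,|t|)^{-2}\big)$, and its
integral over $t$ is $O(1/r)$. This gives the past and future free sojourn times
separately (Theorem \ref{free}), and both time delays are read off from them.

Several ingredients are borrowed. The Fourier representation of $f(\Phi/r)$ and the
commuting family $H_0(x)$ come from \cite{RT10,Tie09}. The symmetric splitting of
$\e^{ix\cdot\Phi}$, with the resulting gain of one order, is the familiar mechanism of
the Wigner-Moyal calculus \cite{Moy49,Wig32}. Expansions of the characteristic function
of the position at the ballistic scale are a standard tool for quantum walks
\cite{AVWW11,HM25}. Finally, the comparison of the full and the free evolution (Lemma
\ref{compare}) is the usual one, as in \cite{GT07} and \cite[Lemma~4.2]{RT12}.

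Section \ref{SecH0} contains the assumptions on $H_0$ and $\Phi$, and Section
\ref{SecFree} the analysis of the free evolution. Formula \eqref{EW} is proved in
Section \ref{SecSym} (Theorem \ref{main}), and the usual time delay is treated in
Section \ref{SecUsual}. The lemmas preceding Lemma \ref{key} are essentially known from
\cite{RT10}, and serve mostly to give a meaning to the objects in \eqref{EW}. We prove
them too, so that no result of \cite{RT10,RT12} is used.

\section{Position and velocity operators}\label{SecH0}

Let $H_0$ be a self-adjoint operator in a Hilbert space $\H_0$, and let
$\Phi=(\Phi_1,\ldots,\Phi_d)$ be commuting self-adjoint operators in $\H_0$.
Commutation of self-adjoint operators always means commutation of their spectral
measures, and scalar products are linear in the second argument. For an operator $T$ in
$\H_0$ and $x\in\R^d$, we set $T(x):=\e^{-ix\cdot\Phi}T\e^{ix\cdot\Phi}$.

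A self-adjoint operator $T$ is of class $C^1(\Phi)$ if $x\mapsto R(x)$ is strongly
$C^1$ for some resolvent $R=(T-\omega)^{-1}$. The commutator $[T,\Phi_j]$ is then
defined as a continuous form on the domain $\dom(T)$, and one has
\cite[Sec.~6.2]{ABG}
\begin{equation}\label{resolvent}
\tfrac\partial{\partial x_j}R(x)\big|_{x=0}=-R\;\!i[T,\Phi_j]R.
\end{equation}
We call $T$ \emph{regular} if, in addition, each $i[T,\Phi_j]$ maps $\dom(T)$ into
$\H_0$ and is essentially self-adjoint on $\dom(T)$. Its closure is then written
$\partial_jT$, so that $\dom(T)\subset\dom(\partial_jT)$. With this terminology,
Assumptions 2.1 and 2.2 of \cite{RT12} are as follows.

\begin{Assumption}\label{A1}
The operators $H_0$, $V_j:=\partial_jH_0$ and $V_{jk}:=\partial_kV_j$ are regular for
all $j,k\in\{1,\ldots,d\}$.
\end{Assumption}

\begin{Assumption}\label{A2}
For all $x,y\in\R^d$, the operator $H_0(x)$ commutes with $H_0(y)$.
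\end{Assumption}

Both are in force throughout the paper. The velocity $V:=(V_1,\ldots,V_d)$ and the
matrix $(V_{jk})$ are denoted by $H_0'$ and $H_0''$ in \cite{RT12}. We first check that
$\partial_jT$ is a true derivative; the statement on domains goes back to
\cite[Lemma~2]{GG99}.

\begin{Lemma}\label{derivative}
Let $T$ be regular, $\psi\in\dom(T)$ and $x\in\R^d$. Then $\psi\in\dom\big(T(sx)\big)$
for all $s\in\R$, the map $s\mapsto T(sx)\psi$ is $C^1$, and
$$
\frac\d{\d s}\,T(sx)\psi=\sum_jx_j(\partial_jT)(sx)\psi.
$$
Moreover, $\sup_{|y|\le1}\|(\partial_jT)(y)\psi\|<\infty$ for each $j$.
\end{Lemma}

\begin{proof}
The operators $B_j:=(\partial_jT)R$ are bounded by the closed graph theorem. So the
linear equation
$$
u'(s)=x\cdot B(sx)u(s),\qquad u(0)=(T-\omega)\psi,
$$
has a bounded, strongly continuous coefficient, and Picard iteration gives a $C^1$
solution with $\|u(s)\|\le\e^{c|sx|}\|u(0)\|$, where $c:=\sum_j\|B_j\|$. By
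\eqref{resolvent}, the strong derivative of $R(sx)$ is $-R(sx)\,x\cdot B(sx)$. Hence
$R(sx)u(s)$ is constant, and equal to $\psi$. Therefore $\psi\in\dom\big(T(sx)\big)$,
$T(sx)\psi=u(s)+\omega\psi$ and $(\partial_jT)(sx)\psi=B_j(sx)u(s)$, which gives all
the claims.
\end{proof}

Let $\psi\in\dom(H_0)$, and apply the lemma to $H_0$, $V_j$ and $V_{jk}$ in turn. The
map $s\mapsto H_0(sx)\psi$ is then $C^3$, its derivative at $0$ is $x\cdot V\psi$, and
its third derivative is $O(|x|^3)$ for $|s|,|x|\le1$. Taylor's formula at $s=\pm1/2$
gives
\begin{equation}\label{Taylor}
\big\|\big(H_0(x/2)-H_0(-x/2)-x\cdot V\big)\psi\big\|\le C_\psi|x|^3,\qquad|x|\le1.
\end{equation}

\begin{Lemma}\label{commute}
The operators $H_0(x)$ and $V_j(y)$, with $x,y\in\R^d$ and $j\in\{1,\ldots,d\}$, form a
commuting family.
\end{Lemma}

\begin{proof}
Let $U$ be a unitary operator commuting with every $H_0(x)$, and let $e_j$ be the
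$j$-th basis vector of $\R^d$. Differentiating $H_0(se_j)U\psi=UH_0(se_j)\psi$ at
$s=0$, we get $V_jU\psi=UV_j\psi$ for $\psi\in\dom(H_0)$. Since $\dom(H_0)$ is a core
for $V_j$, the operator $U$ commutes with $V_j$. The same applies to $U(-y)$, so $U$
commutes with every $V_j(y)$. It remains to use this first with $U=\e^{itH_0(x)}$, and
then with $U=\e^{itV_k(x)}$.
\end{proof}

We write $E^{H_0}$ and $E^V$ for the spectral measures of $H_0$ and $V$. The set
$\kappa(H_0)$ of critical values is the complement in $\R$ of the union of the bounded
open intervals $I$ such that
\begin{equation}\label{noncritical}
\sup_{\varepsilon>0}\big\|(V^2+\varepsilon)^{-1}E^{H_0}(I)\big\|<\infty.
\end{equation}
With $\langle x\rangle:=(1+x^2)^{1/2}$, the admissible states are the elements of
$$
\D_n:=\big\{\psi\in\dom(\langle\Phi\rangle^n)\mid\psi=\eta(H_0)\psi
\hbox{ for some }\eta\in C^\infty_{\rm c}\big(\R\setminus\kappa(H_0)\big)\big\},
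\qquad n\ge0.
$$

\begin{Lemma}\label{support}
For each $\psi\in\D_0$ there is a compact set $K\subset\R^d\setminus\{0\}$ such that
$\psi=E^V(K)\psi$.
\end{Lemma}

\begin{proof}
Let $I$ be the support of $\eta$. The subspace $E^{H_0}(I)\H_0$ contains $\psi$ and
reduces $V$. Each $V_j$ is bounded on it, because $\dom(H_0)\subset\dom(V_j)$. By a
finite covering, \eqref{noncritical} holds for $I$, so $V^2$ also has a strictly
positive lower bound on this subspace.
\end{proof}

\section{Sojourn times for $\boldsymbol{H_0}$}\label{SecFree}

In this section we compute the time spent by a freely evolving state in a large region.
The region is described by a function $f$ of the following type.

\begin{Assumption}\label{A3}
$f$ belongs to the Schwartz space $\S(\R^d)$, $f(x)=f(-x)\ge0$ for all $x$, and $f=1$
near the origin.
\end{Assumption}

Set $R_f(v):=\int_0^\infty\frac{\d\mu}\mu\big(f(\mu v)-\chi_{[0,1]}(\mu)\big)$ for
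$v\ne0$. We only need its gradient $R_f'$ and the classical sojourn time $F_f$, namely
\begin{equation}\label{RF}
R_f'(v)=\int_0^\infty\d\mu\,f'(\mu v)\qquad\hbox{and}\qquad
F_f(v):=\int_\R\d\mu\,f(\mu v).
\end{equation}
Both are smooth and homogeneous of degree $-1$ on $\R^d\setminus\{0\}$. Written in
components, the time operator of \cite[Eq.~(3.2)]{RT12} is
\begin{equation}\label{Tf}
T_f:=-\frac12\sum_j\Big\{\Phi_j(\partial_jR_f)(V)
+(\partial_jR_f)\big(\tfrac V{|V|}\big)
\Big(\Phi_j|V|^{-1}+i\sum_kV_{kj}V_k|V|^{-3}\Big)\Big\}.
\end{equation}
The next lemma (compare \cite[Prop.~5.2]{RT10}) is used only to express our results in
terms of this operator.

\begin{Lemma}\label{form}
Let $f$ satisfy Assumption \ref{A3} and let $\psi\in\D_1$. Then $T_f\psi$ is
well-defined, and
$$
\langle\psi,T_f\psi\rangle
=-\re\sum_j\big\langle\Phi_j\psi,(\partial_jR_f)(V)\psi\big\rangle.
$$
\end{Lemma}

\begin{proof}
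Fix $j$, set $V^s:=V(se_j)$, and let $g\in C^\infty_{\rm c}(\R^d)$. The joint
functional calculus of $V$ and $V^s$ gives
$$
\big(g(V^s)-g(V)\big)\psi=\sum_kG_k(s)(V_k^s-V_k)\psi,\qquad
G_k(s):=\int_0^1\d\theta\,(\partial_kg)\big(V+\theta(V^s-V)\big).
$$
As $s\to0$, one has $V_k^s\to V_k$ pointwise on $\dom(H_0)$ by Lemma \ref{derivative}.
Since $g$ and $\partial_kg$ are bounded and Lipschitz, it follows that $g(V^s)\to g(V)$
and $G_k(s)\to(\partial_kg)(V)$ strongly. So
$\e^{-is\Phi_j}g(V)\psi=g(V^s)\e^{-is\Phi_j}\psi$ is differentiable at $s=0$. By
Stone's theorem, $g(V)\psi\in\dom(\Phi_j)$ and
\begin{equation}\label{chain}
\Phi_jg(V)\psi=g(V)\Phi_j\psi+i\sum_k(\partial_kg)(V)V_{kj}\psi.
\end{equation}
For a bounded Borel function $h$, differentiating $V_k^sh(V)\psi=h(V)V_k^s\psi$ gives
$V_{kj}h(V)\psi=h(V)V_{kj}\psi$. In particular $V_{kj}\psi=E^V(K)V_{kj}\psi$, with $K$
as in Lemma \ref{support}, and \eqref{chain} shows that $\Phi_j\psi=g(V)\Phi_j\psi$
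whenever $g=1$ near $K$. Thus only the values of $g$ near $K$ matter in \eqref{chain},
which therefore holds for all $g\in C^\infty(\R^d\setminus\{0\})$.

The choice $g=\partial_jR_f$ shows that the first term of \eqref{Tf} is defined on
$\psi$. The choice $g(v)=|v|^{-1}$ shows that the last parenthesis of \eqref{Tf} maps
$\psi$ to $|V|^{-1}\Phi_j\psi$. By homogeneity we get
$T_f\psi=-\frac12\big(\Phi\cdot R_f'(V)+R_f'(V)\cdot\Phi\big)\psi$, and the claim
follows.
\end{proof}

We come to the core of the proof. Fix $\psi\in\D_2$ and set $\psi_t:=\e^{-itH_0}\psi$.
A free classical particle moves along $q+tv$, and $g(q+tv)$ is close to
$g(tv)+q\cdot g'(tv)$ if $g$ varies slowly. For real $g\in\S(\R^d)$, the error in the
corresponding quantum approximation is
$$
\Delta_t(g):=\big\langle\psi_t,g(\Phi)\psi_t\big\rangle
-\big\langle\psi,g(tV)\psi\big\rangle
-\re\sum_j\big\langle\Phi_j\psi,(\partial_jg)(tV)\psi\big\rangle.
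$$
We define $\widehat g$ by $g(q)=\int_{\R^d}\d x\,\widehat g(x)\e^{ix\cdot q}$, and use
the continuous seminorm $N(g):=\int_{\R^d}\d x\,|\widehat g(x)|\big(|x|^2+|x|^3\big)$
on $\S(\R^d)$.

\begin{Lemma}\label{key}
For each $\psi\in\D_2$ there is a constant $C$ such that, for all real $g\in\S(\R^d)$,
all $\rho>0$ and all $|t|\le\rho$,
$$
\big|\Delta_t\big(g(\;\!\cdot\;\!/\rho)\big)\big|\le CN(g)\rho^{-2}.
$$
\end{Lemma}

\begin{proof}
Let $t\in\R$ and $|x|\le1$. The constants in the symbols $O$ below depend on $\psi$,
but not on $t$ or $x$. Set
$$
U:=\e^{ix\cdot\Phi/2},\qquad A:=\e^{itH_0(x/2)}\e^{-itH_0(-x/2)},\qquad
B:=\e^{itx\cdot V},
$$
so that $\e^{itH_0}\e^{ix\cdot\Phi}\e^{-itH_0}=UAU$. Since
$\psi\in\dom(\langle\Phi\rangle^2)$, we have
$U^{\pm1}\psi=\psi\pm\frac i2\;\!x\cdot\Phi\psi+O(|x|^2)$ in norm. Hence
$$
\big\langle\psi_t,\e^{ix\cdot\Phi}\psi_t\big\rangle
=\big\langle U^{-1}\psi,AU\psi\big\rangle
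=\langle\psi,A\psi\rangle+\tfrac i2\langle x\cdot\Phi\psi,A\psi\rangle
+\tfrac i2\langle A^*\psi,x\cdot\Phi\psi\rangle+O(|x|^2).
$$
Lemma \ref{commute}, the inequality $|\e^{ia}-\e^{ib}|\le|a-b|$ and \eqref{Taylor} give
$$
\|(A-B)\psi\|=\|(A^*-B^*)\psi\|=O\big(|t||x|^3\big).
$$
Therefore
\begin{align*}
\big\langle\psi_t,\e^{ix\cdot\Phi}\psi_t\big\rangle
&=\langle\psi,B\psi\rangle+\frac12\sum_j\big\{\langle\Phi_j\psi,ix_jB\psi\rangle
+\langle\psi,ix_jB\;\!\Phi_j\psi\rangle\big\}\\
&\quad+O\big(|x|^2+|t||x|^3\big).
\end{align*}
This also holds for $|x|>1$, since each scalar product is then $O(|x|)$. Now integrate
against $\widehat g(x)\,\d x$. The operators $\e^{ix\cdot\Phi}$, $B$ and $ix_jB$ become
the self-adjoint operators $g(\Phi)$, $g(tV)$ and $(\partial_jg)(tV)$, so that
$$
|\Delta_t(g)|\le C\int_{\R^d}\d x\,|\widehat g(x)|\big(|x|^2+|t||x|^3\big).
$$
Replacing $g$ by $g(\;\!\cdot\;\!/\rho)$ changes the last parenthesis into
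$\rho^{-2}|x|^2+|t|\rho^{-3}|x|^3$, and the claim follows from $|t|\le\rho$.
\end{proof}

The future and past free sojourn times, and the total free sojourn time, are
$$
T_r^\pm(\psi):=\int_{\R_\pm}\d t\,\big\langle\psi_t,f(\Phi/r)\psi_t\big\rangle,
\qquad T_r^0(\psi):=T_r^+(\psi)+T_r^-(\psi).
$$

\begin{Theorem}\label{free}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, and let $\psi\in\D_2$.
Then $T_r^\pm(\psi)$ is finite for each $r>0$, and
\begin{equation}\label{expansion}
T_r^\pm(\psi)=\tfrac r2\big\langle\psi,F_f(V)\psi\big\rangle
\mp\langle\psi,T_f\psi\rangle+O(1/r).
\end{equation}
\end{Theorem}

\begin{proof}
(i) We show that, for all $r>0$ and $t\in\R$,
\begin{equation}\label{uniform}
\big|\Delta_t\big(f(\;\!\cdot\;\!/r)\big)\big|\le{\rm Const.}\;\!\max(r,|t|)^{-2}.
\end{equation}
For $|t|\le r$, this is Lemma \ref{key} with $\rho=r$. For $|t|>r$, set $\rho:=|t|$ and
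$\mu:=\rho/r>1$. With $K$ as in Lemma \ref{support}, fix a non-negative
$\chi\in C^\infty_{\rm c}(\R^d)$ equal to $1$ near $0$ and vanishing near $K\cup(-K)$.
Then
$$
f(\;\!\cdot\;\!/r)=g_\mu(\;\!\cdot\;\!/\rho)+h_\mu(\;\!\cdot\;\!/\rho),\qquad
g_\mu:=\chi f(\mu\;\!\cdot\;\!),\quad h_\mu:=(1-\chi)f(\mu\;\!\cdot\;\!).
$$
The family $\{h_\mu\}_{\mu>1}$ is bounded in $\S(\R^d)$, because $1-\chi$ vanishes near
$0$ and $\mu^{|\alpha|}|(\partial^\alpha f)(\mu v)|\le C_{\alpha,n}|v|^{-n}$ for all
$n\ge|\alpha|$. So Lemma \ref{key} gives
$\big|\Delta_t\big(h_\mu(\;\!\cdot\;\!/\rho)\big)\big|\le{\rm Const.}\;\!\rho^{-2}$.

For $g=g_\mu$ and for $g=\chi$, the last two terms of
$\Delta_t\big(g(\;\!\cdot\;\!/\rho)\big)$ are zero, since $tV/\rho=\pm V$ and $g$
vanishes near $\pm K$. As $|g_\mu|\le\|f\|_\infty\chi$, we get
\begin{align*}
\big|\Delta_t\big(g_\mu(\;\!\cdot\;\!/\rho)\big)\big|
=\big|\big\langle\psi_t,g_\mu(\Phi/\rho)\psi_t\big\rangle\big|
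&\le\|f\|_\infty\big\langle\psi_t,\chi(\Phi/\rho)\psi_t\big\rangle\\
&=\|f\|_\infty\;\!\Delta_t\big(\chi(\;\!\cdot\;\!/\rho)\big)
\le{\rm Const.}\;\!\rho^{-2},
\end{align*}
again by Lemma \ref{key}. This proves \eqref{uniform}.

(ii) Since $f$ is even, \eqref{RF} gives
$$
\int_{\R_\pm}\d t\,f(tv/r)=\tfrac r2\;\!F_f(v)\qquad\hbox{and}\qquad
\int_{\R_\pm}\d t\,r^{-1}f'(tv/r)=\pm R_f'(v),
$$
with integrands decaying rapidly in $t$, uniformly in $v\in K$. Integrating
\eqref{uniform} over $\R_\pm$, we find that $T_r^\pm(\psi)$ is finite and that
$$
\Big|T_r^\pm(\psi)-\tfrac r2\big\langle\psi,F_f(V)\psi\big\rangle
\mp\re\sum_j\big\langle\Phi_j\psi,(\partial_jR_f)(V)\psi\big\rangle\Big|
\le\frac{\rm Const.}r\,.
$$
By Lemma \ref{form}, this is \eqref{expansion}.
\end{proof}

\begin{Remark}
Subtracting the two formulas \eqref{expansion} gives
$\frac12\big(T_r^-(\psi)-T_r^+(\psi)\big)=\langle\psi,T_f\psi\rangle+O(1/r)$. This is
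the integral formula of \cite{RT10}, as stated in \cite[Thm.~3.4]{RT12}, with a rate of
convergence.
\end{Remark}

\section{Symmetrized time delay}\label{SecSym}

We now add the interaction. Let $H$ be a self-adjoint operator in a second Hilbert
space $\H$, and let $J:\H_0\to\H$ be bounded. We write $\H_{\rm ac}$ and $P_{\rm ac}$
for absolutely continuous subspaces and the projections onto them.

\begin{Assumption}\label{A4}
Both limits $W_\pm:=\slim_{t\to\pm\infty}\e^{itH}J\e^{-itH_0}P_{\rm ac}(H_0)$ exist,
and each is a partial isometry with range $\H_{\rm ac}(H)$. Their initial subspaces are
denoted by $\H_0^\pm$.
\end{Assumption}

It follows that $\e^{-itH}W_\pm=W_\pm\e^{-itH_0}$, that $S:=W_+^*W_-$ maps $\H_0^-$
unitarily onto $\H_0^+$, and that $W_-=W_+S$.

As in \cite{RT12}, the interacting state is brought back to $\H_0$ by operators
$L(t):\H\to\H_0$, $t\in\R$, such that $L(t)E^H(I)$ is bounded for each bounded Borel
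set $I$. For $\varphi\in\H_0^-\cap\D_2$, we set $u_t:=L(t)\e^{-itH}W_-\varphi$ and
$$
T_{r,1}(\varphi):=\int_\R\d t\,\big\langle u_t,f(\Phi/r)u_t\big\rangle,\qquad
T_2(\varphi):=\int_\R\d t\,\big(\|\varphi\|^2-\|u_t\|^2\big).
$$
The second integrand is the expectation value of $1-L(t)^*L(t)$ in the state
$\e^{-itH}W_-\varphi$. The full sojourn time is
$T_r(\varphi):=T_{r,1}(\varphi)+T_2(\varphi)$, and the symmetrized time delay is
$$
\tau_r(\varphi):=T_r(\varphi)-\tfrac12\big\{T_r^0(\varphi)+T_r^0(S\varphi)\big\}.
$$
The hypothesis linking the two evolutions is
\begin{equation}\label{short}
\begin{split}
&\big\|\big(L(t)W_--1\big)\e^{-itH_0}\varphi\big\|\in\lone(\R_-,\d t),\\
&\big\|\big(L(t)W_+-1\big)\e^{-itH_0}S\varphi\big\|\in\lone(\R_+,\d t).
\end{split}
\end{equation}
Put $w_t:=\e^{-itH_0}\varphi$ for $t<0$ and $w_t:=\e^{-itH_0}S\varphi$ for $t\ge0$.
Then $\|w_t\|=\|\varphi\|$, and \eqref{short} says exactly that
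$\delta(t):=\|u_t-w_t\|$ belongs to $\lone(\R)$.

One convention should be made explicit. In the proof of \cite[Lemma~4.2]{RT12} it is
understood that $t\mapsto u_t$ is measurable and bounded, so that \eqref{short} also
gives $\delta\in\ltwo(\R)$. From now on we assume only the measurability and
$\delta\in\ltwo(\R)$. This is no restriction. Indeed,
$$
\|u_t\|^2-\|\varphi\|^2=\delta(t)^2+2\re\langle w_t,u_t-w_t\rangle,
$$
so under \eqref{short} the condition $\delta\in\ltwo(\R)$ is equivalent to the
convergence of $T_2(\varphi)$, without which $\tau_r(\varphi)$ is not defined.

\begin{Lemma}\label{compare}
Suppose that Assumptions \ref{A1}, \ref{A2}, \ref{A3} and \ref{A4} hold. If
$\varphi\in\H_0^-\cap\D_2$, $S\varphi\in\D_2$ and \eqref{short} is satisfied, then
$T_r(\varphi)$ is finite for each $r>0$, and
$$
T_r(\varphi)=T_r^-(\varphi)+T_r^+(S\varphi)+o(1)\qquad(r\to\infty).
$$
\end{Lemma}

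\begin{proof}
By Theorem \ref{free}, the integral
$\int_\R\d t\,\langle w_t,f(\Phi/r)w_t\rangle=T_r^-(\varphi)+T_r^+(S\varphi)$ is
finite. With $D_r:=f(\Phi/r)-1$, we have
$$
T_r(\varphi)-T_r^-(\varphi)-T_r^+(S\varphi)
=\int_\R\d t\,\big\{\langle u_t,D_ru_t\rangle-\langle w_t,D_rw_t\rangle\big\}.
$$
The modulus of the integrand is at most
$\|f-1\|_\infty\;\!\delta(t)\big(\delta(t)+2\|\varphi\|\big)$, which is integrable and
independent of $r$. Since $D_r\to0$ strongly, the integral tends to $0$ by dominated
convergence.
\end{proof}

We can now prove the theorem of Richard and Tiedra de Aldecoa.

\begin{Theorem}[Theorem 4.3 of \cite{RT12}]\label{main}
Suppose that Assumptions \ref{A1}, \ref{A2}, \ref{A3} and \ref{A4} hold. If
$\varphi\in\H_0^-\cap\D_2$, $S\varphi\in\D_2$ and \eqref{short} is satisfied, then
$$
\lim_{r\to\infty}\tau_r(\varphi)=-\big\langle\varphi,S^*[T_f,S]\varphi\big\rangle,
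$$
where $T_f$ is the operator \eqref{Tf}.
\end{Theorem}

\begin{proof}
By Lemma \ref{compare} and Theorem \ref{free},
\begin{align*}
\tau_r(\varphi)
&=\tfrac12\big\{T_r^-(\varphi)-T_r^+(\varphi)\big\}
-\tfrac12\big\{T_r^-(S\varphi)-T_r^+(S\varphi)\big\}+o(1)\\
&=\langle\varphi,T_f\varphi\rangle-\langle S\varphi,T_fS\varphi\rangle+o(1).
\end{align*}
This is the claim, since $S^*S\varphi=\varphi$.
\end{proof}

\section{Usual time delay}\label{SecUsual}

The usual time delay $\tau_r^{\rm in}(\varphi):=T_r(\varphi)-T_r^0(\varphi)$ needs no
further estimate: one adds the two formulas \eqref{expansion} instead of subtracting
them.

\begin{Theorem}\label{usual}
Under the hypotheses of Theorem \ref{main}, one has as $r\to\infty$
$$
\tau_r^{\rm in}(\varphi)=\tfrac r2\big\langle\varphi,S^*[F_f(V),S]\varphi\big\rangle
-\big\langle\varphi,S^*[T_f,S]\varphi\big\rangle+o(1).
$$
Thus $\tau_r^{\rm in}(\varphi)$ has a finite limit if and only if
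$\big\langle\varphi,S^*[F_f(V),S]\varphi\big\rangle=0$, and this limit then coincides
with that of $\tau_r(\varphi)$.
\end{Theorem}

\begin{proof}
Theorem \ref{free} gives $T_r^0(\psi)=r\langle\psi,F_f(V)\psi\rangle+O(1/r)$ for
$\psi\in\D_2$. Hence
\begin{equation}\label{difference}
T_r^0(S\varphi)-T_r^0(\varphi)
=r\big\langle\varphi,S^*[F_f(V),S]\varphi\big\rangle+O(1/r).
\end{equation}
The left-hand side equals $2\big\{\tau_r^{\rm in}(\varphi)-\tau_r(\varphi)\big\}$, so
the claim follows from Theorem \ref{main}.
\end{proof}

\begin{Remark}
Formula \eqref{difference}, which does not use \eqref{short}, and Theorem \ref{usual}
contain Theorems 5.3 and 5.4 of \cite{RT12}. These are proved there when
$[F_f(V),S]\varphi=0$ and the group $\e^{ix\cdot\Phi}$ grows at most polynomially in
$\dom(H_0)$. The growth condition is unnecessary here because \eqref{Taylor} is needed
only for $|x|\le1$. For the Schr\"odinger operator, terms linear in $r$ were already
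known to obstruct the existence of time delay in non-spherical regions
\cite{GT07,SM92}.
\end{Remark}

\end{document}
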